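\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Minimal Compressibility of an Interacting Topological Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An interface between insulators with different Hall conductances cannot be gapped, but this does not imply that it is compressible. We prove that its compressibility per unit length is at least the jump of the Hall conductance divided by the maximal signal velocity. The bound allows arbitrary finite-range interactions and disorder at the interface and requires only a local gap in the adjoining bulk. Its constant is optimal. For the time-reversal invariant Hofstadter-Hubbard model we prove the local gap when the interaction is weak in two bulk strips, and obtain a lower bound on the spin-resolved compressibility that is independent of the interaction strength elsewhere. The product of the charge and spin compressibilities is bounded below by its value in a helical Luttinger liquid with the same velocity. The density response, which quantum gas microscopes can access, therefore has a floor set by topology.
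\end{abstract}
\maketitle

Cold atoms in artificial gauge fields realize the Hofstadter and Haldane models \cite{Aid,Jot}, and their edge modes can now be imaged in real space \cite{Bra}. Such modes can also be placed inside the cloud by engineering a topological interface \cite{Gol16}. Irsigler, Zheng, and Hofstetter \cite{IZH} studied an interacting interface with real-space dynamical mean-field theory (DMFT). They found that the local compressibility peaks where the topological invariant jumps, and that moderate interactions move this peak without destroying it. Less is known beyond such approximations. An incompressible Hall bulk is expected to require gapless edge excitations \cite{Mac}, and a gapped interface between different Hall conductances has been ruled out rigorously \cite{KS}. However, a gapless system can have zero compressibility, as Dirac semimetals and Mott-insulating spin chains do. Edge susceptibilities have been computed rigorously by renormalization group methods for weakly interacting, translation-invariant edges \cite{AMP,MP17,MP22}, and for weak quasiperiodic disorder without interactions \cite{CMP}. These methods expand around the free edge modes.

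Here, we prove a sharp lower bound on the thermodynamic compressibility of an interface. To our knowledge it is the first that holds at arbitrary interaction strength. We do not assume translation invariance, quasiparticles, or an effective edge theory. We then apply the bound to the interface of Ref.~\cite{IZH}. Complete proofs are given in the supplemental material.

The time-reversal invariant Hofstadter-Hubbard model \cite{Gol10,Coc} at flux $1/6$ and maximal spin mixing reads, in the decoupled virtual-spin basis of Ref.~\cite{IZH},
\begin{align}
H={}&-\sum_{\bm j,\sigma}\Big[c^\dag_{\bm j+\hat x,\sigma}c_{\bm j\sigma}
+e^{i\sigma\theta_x}c^\dag_{\bm j+\hat y,\sigma}c_{\bm j\sigma}+\mathrm{H.c.}\Big]\nonumber\\
&+\sum_{\bm j,\sigma}\big[(-1)^x\lambda(x)+V_{\bm j\sigma}\big]n_{\bm j\sigma}
+\sum_{\bm j}U_{\bm j}n_{\bm j\uparrow}n_{\bm j\downarrow}.
\label{model}
\end{align}
Here $\bm j=(x,y)$, $\sigma=\pm1$, and $\theta_x=(-1)^x\pi x/3$. The hopping amplitude, the lattice constant, and $\hbar$ are set to 1. The lattice is a cylinder with $M$ columns and circumference $L$ in the $y$-direction. We have added a potential $V_{\bm j\sigma}$ and allowed the interaction to vary in space. For constant $\lambda$ and $U=V=0$, the two spins have Chern numbers $\pm1$ if $0<\lambda<\lambda_c=2^{1/3}$ and zero if $\lambda>\lambda_c$. Any profile $\lambda(x)$ that crosses $\lambda_c$, whether a linear ramp or a step, creates an interface.

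We formulate the bound for a general fermionic Hamiltonian $H$ with finitely many modes per site. Its terms are even and have bounded range and norm. Each term conserves a charge $\sum_{\bm j}q_{\bm j}$, where $q_{\bm j}$ is a bounded real combination of the occupation numbers at $\bm j$. We take $M\to\infty$ with $L$ at most a fixed power of $M$. For convenience $L$ is a multiple of 4, and $M$ is a multiple of 6 in model \eqref{model}. The symbol $\approx$ means equality up to an error that is smaller in norm than every power of $1/M$, uniformly in all other parameters.

The bulk enters only through a fixed number $I$ of disjoint strips that wind around the cylinder. They have width $20d$, where $d=M^\alpha$ for some $0<\alpha<1$. Consider the Hamiltonians $H[\varphi]=H-\sum_{\bm j}\varphi_{\bm j}q_{\bm j}$ with $|\varphi_{\bm j}|\le\eta$, and let $\Pi$ project onto their states of excitation energy at most $\Delta$. We say that the strips have a \emph{local gap} if, for some fixed $\eta,\Delta>0$,
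\begin{equation}
\Pi A\Pi\approx\langle A\rangle\Pi
\label{gap}
\end{equation}
for every even operator $A$ with $\|A\|\le1$ supported in a square of side $20d$ inside a strip. The brackets denote a ground-state expectation value. This form of local indistinguishability \cite{BHM} says that excitations below $\Delta$ do not enter the strips. We show that each strip then has a well-defined Kubo Hall conductance $\nu_i/2\pi$ for the charge $q$, which need not be an integer multiple of $1/2\pi$. We set $\nu_0=\nu_{I+1}=0$ for the vacuum on either side.

The second ingredient is a Lieb-Robinson velocity $v$ along $y$ \cite{LR,NSY}. By this we mean that for each $v'>v$ and all the above $\varphi$, local operators at $y$-distance $s\ge M$ obey $[A(t),B]\approx0$ for $|t|\le s/v'$. A finite $v$ always exists.

The strips divide the rest of the sample into regions $i=0,\dots,I$, with region $i$ lying between strips $i$ and $i+1$. Let $w(x)$ be a profile with $|w|\le1$ that equals a constant $w_i$ in region $i$ and is arbitrary in the strips. Put $Q_w=\sum_{\bm j}w(x)q_{\bm j}$, and let $\langle\cdot\rangle_\mu$ refer to any ground state of $H-\mu Q_w$. Our main result is the following.

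\emph{Assume the local gap \eqref{gap}. Let $-\eta\le\mu_1<\mu_2\le\eta$, possibly depending on $M$, with $(\mu_2-\mu_1)^2L/M\to\infty$. Then}
\begin{equation}
\frac{\langle Q_w\rangle_{\mu_2}-\langle Q_w\rangle_{\mu_1}}{L(\mu_2-\mu_1)}
\ge\sum_{i=0}^{I}w_i^2\,\frac{|\nu_{i+1}-\nu_i|}{2\pi v}-o(1).
\label{main}
\end{equation}
\emph{The same holds for Gibbs states if, in addition, the inverse temperature satisfies $\beta(\mu_2-\mu_1)^2/M\to\infty$.}

For $w=1$ the left-hand side is the local compressibility, summed across the sample and averaged over the interval of chemical potentials. In a Gibbs state it is the average of $\beta/L$ times the variance of the total charge, which can be obtained from density correlations \cite{ZH,IZH}. The strips themselves do not contribute to this response. All jumps add with a positive sign, although their signed sum is zero. Choosing $w_i=1$ in one region and $w_i=0$ in the others isolates one interface and describes its response to a potential applied to it. On a long cylinder the interval can be as narrow as any power of $1/M$, so Eq.~\eqref{main} is essentially a pointwise bound.

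The proof divides the circumference into four equal arcs. The Hall conductance fixes the low-frequency commutator of the charges of two adjacent arcs. This is a lattice form of the edge current algebra \cite{Wen}. Causality keeps the time-even part of this commutator constant until a signal has crossed an arc, which takes a time $L/4v$. Positivity converts the time integral into a lower bound on the susceptibility to a potential that varies from arc to arc, and a mean-value inequality transfers that bound to a uniform potential. Related positivity arguments bound the bulk structure factor \cite{OF} and the edge dipole weight \cite{UNG,Nar}. Lieb-Robinson bounds are also known to limit sound velocities \cite{Doy,Del}.

We now return to model \eqref{model}. Fix $0<\lambda_1<\lambda_c<\lambda_2$. Suppose that there are two disjoint strips of width $30d$ in which $|\lambda(x)-\lambda_i|$, $|V_{\bm j\sigma}|$, and $|U_{\bm j}|$ are below a small constant that depends only on $\lambda_1$ and $\lambda_2$. Everywhere else, and in particular at the interface, the parameters may be arbitrarily large, provided they are bounded independently of $M$. This includes the linear ramp of Ref.~\cite{IZH} at weak uniform $U$, for which $\lambda_1$ and $\lambda_2$ can be taken close to $\lambda_c$. We prove that the central parts of the two strips have a local gap and retain their non-interacting Hall conductances. Moreover, one can take
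\begin{equation}
v=\min\{5+\max\nolimits_{\bm j}|U_{\bm j}|,\;28\}.
\label{velocity}
\end{equation}
The velocity stays bounded at strong coupling because on-site terms do not carry signals.

Let $w=1$ between the two strips and $w=0$ beyond them. Couple a small chemical potential $\mu$ and Zeeman field $h$ to the $w$-weighted particle number and virtual-spin imbalance, whose values per unit length we call $n=n_\uparrow+n_\downarrow$ and $m=n_\uparrow-n_\downarrow$. For any two such settings, with $s=|\delta\mu|+|\delta h|$ and $s^2L/M\to\infty$, Eq.~\eqref{main} gives
\begin{equation}
\delta\mu\,\delta n+\delta h\,\delta m\ge\frac{2}{\pi v}|\delta\mu\,\delta h|-o(s^2).
\label{helical}
\end{equation}
Varying the chemical potential of one spin only, we find
\begin{equation}
\frac{\delta n_\sigma}{\delta\mu_\sigma}\ge\frac{1}{2\pi v}-o(1)\ge\frac1{56\pi}-o(1).
\label{spin}
\end{equation}
Thus no on-site interaction or disorder between the strips can make either spin component incompressible.

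Equation \eqref{helical} also links the charge compressibility $\kappa_c=\partial n/\partial\mu$ to the spin compressibility $\kappa_s=\partial m/\partial h$. If $\delta n/s$ and $\delta m/s$ stay bounded over a window of size $s$, the grand potential rescaled to that window has subsequential limits. Every such limit obeys
\begin{equation}
\kappa_c\kappa_s\ge\frac{1}{(\pi v)^2}
\label{product}
\end{equation}
almost everywhere, and $n(\mu)$ has no plateau at any fixed $h$. For attractive interactions, spin-independent potentials, and $h=0$, we obtain $\delta n/\delta\mu\ge1/(\pi v)-o(1)$ directly. For repulsive interactions we do not obtain a numerical bound on $\kappa_c$ alone.

The constant in Eq.~\eqref{main} cannot be improved. In the Qi-Wu-Zhang model \cite{QWZ} with unit parameters we have $v=1$, and the ratio of the two sides on the interval $[-\mu,\mu]$ is $\arcsin(\mu)/\mu$, which tends to 1. For comparison, a helical Luttinger liquid with velocity $u$ and Luttinger parameter $K$ has $\kappa_c=K/\pi u$ and $\kappa_s=1/(\pi uK)$, as proved for weak coupling in Ref.~\cite{MP17}. Equation \eqref{product} is thus a one-sided version of the relation $\kappa_c\kappa_s=(\pi u)^{-2}$ that survives strong coupling and disorder.

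In conclusion, we have turned the bulk-boundary correspondence of an interacting interface into a sharp inequality for an equilibrium observable. A jump of the Hall conductance forces a compressibility of at least that jump divided by the signal velocity. For the Hofstadter-Hubbard interface this gives a proof, free of mean-field approximations, that interactions cannot remove the spin-resolved density response.

The Hubbard result is unconditional when the interaction is weak in two bulk strips. At a moderate uniform interaction such as $U=2$, the local gap and the values of $\nu_i$ remain assumptions, which are consistent with DMFT \cite{IZH,Kum}. Conservation of the virtual spin is essential, since otherwise a helical edge can become gapped by breaking time-reversal symmetry \cite{WBZ}. Extending the bound to square samples and to size-independent temperatures would bring it closer to present experiments.

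\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\large\bf Supplemental Material for ``Minimal Compressibility of an Interacting Topological Interface''}
\end{center}

\section{Sub-gap response and local Hall conductance}

We fix $\varphi$ and write $K=H[\varphi]-E_0\ge0$, $A(t)=e^{iKt}Ae^{-iKt}$, and $\dot A=i[K,A]$. Brackets refer to one ground state. Unless stated otherwise, operators are even and their norms are bounded by a power of $M$. A \emph{strip operator} is a sum of polynomially many multiples of operators to which Eq.~\eqref{gap} applies.

By the Lieb-Robinson bound \cite{NSY}, $\|[A(t),B]\|$ decays exponentially in the distance outside a linear light cone. Hence a time average with a rapidly decaying weight enlarges a support by less than any fixed fraction of $d$, up to a negligible error. To the same accuracy it depends only on the terms of $H[\varphi]$ in the enlarged support.

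Choose a smooth even function $f(E)=\int\hat f(t)e^{iEt}dt$ with $0\le f\le1$, equal to 1 near zero and supported in $(-\Delta/3,\Delta/3)$. Put $g=f^2$. The filtered operator $\tilde A=\int\hat f(t)A(t)dt$ changes the energy by less than $\Delta/3$. The sub-gap response is
\begin{equation}
R_{AB}(t)=\langle[\tilde A(t),\tilde B]\rangle
=\langle Ag(K)e^{-iKt}B\rangle-\langle Bg(K)e^{iKt}A\rangle .
\label{R}
\end{equation}
Equation \eqref{gap} gives $R_{AB}(t)\approx0$ for all $t$ whenever $A$ or $B$ is a strip operator.

The function $u(E)=[1-g(E)]/E^2$ is even and smooth, and all its derivatives are integrable. Its Fourier transform $\hat u$ therefore decays faster than any power. The antisymmetric form
\begin{equation}
(A|B)=i\langle Au(K)B-Bu(K)A\rangle=i\int dt\,\hat u(t)\langle[A(t),B]\rangle
\end{equation}
is thus negligible if the supports are at least $d/2$ apart. If $A$ and $B$ are the charges of two sets of sites, they commute, and so
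\begin{equation}
R_{AB}(0)=i(\dot A|\dot B).
\label{local}
\end{equation}

Since each term of $H$ conserves charge, $\dot q_{\bm j}$ is the divergence of local bond currents. For longer-range terms we route the transferred charge along fixed short paths. Let $p$ be a point of the dual lattice on the midline of a strip. Let $j_1,\dots,j_4$ be the counterclockwise currents through four arms of length $d$ that point east, north, west, and south from $p$. The local Kubo formula is
\begin{equation}
\frac{\nu(p)}{2\pi}=(j_1-j_3\,|\,j_2-j_4).
\label{kubo}
\end{equation}
In a gapped system $u=1/E^2$ on all excited states, and this is the usual formula for currents through two crossing lines. For free fermions with unit charge, $\nu$ is then the Chern number, up to an overall sign convention [S1].

We need a three-sector version of Eq.~\eqref{kubo}, of the type used in Refs.~[S2] and \cite{KS}. Let $z_n=j_n-j_{n+1}$, with indices modulo 4. The time derivative of the charge in the $n$th $d\times d$ square adjoining $p$ is $z_n$ plus currents through its outer sides. These sides are far from the opposite square. Since all four charges are strip operators, Eq.~\eqref{local} gives $(z_1|z_3)\approx(z_2|z_4)\approx0$. Together with $\sum_nz_n=0$, this makes the four numbers $(z_n|z_{n+1})$ approximately equal. Equation \eqref{kubo} is $(z_1+z_2|z_2+z_3)$, and therefore
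\begin{equation}
(z_n|z_{n+1})\approx\nu(p)/4\pi .
\label{junction}
\end{equation}

Now take two rectangles $T$ and $T'$ that share a full side, running from a midline point $p$ to a midline point $p'$ with $T$ on its right. Let all sides have length at least $2d$, and let the rectangles be far apart in the other direction around the cylinder. Write $\dot Q_T=-J+J_T$ and $\dot Q_{T'}=J+J_{T'}$, where $J$ crosses the common side and $J_T$, $J_{T'}$ are the inflows through the other sides. As $(J|J)=0$, only pairs of bonds near $p$ or near $p'$ contribute to $(\dot Q_T|\dot Q_{T'})$. They give Eq.~\eqref{junction} with opposite orientations, so
\begin{equation}
R_{Q_TQ_{T'}}(0)\approx\frac{i}{4\pi}\,[\nu(p)-\nu(p')].
\label{rect}
\end{equation}
If both rectangles lie in one strip, on either side of its midline, the left-hand side is negligible. Thus $\nu(p)\approx\nu(p')$ for well-separated points of one midline. Comparison with a third point extends this to all pairs.

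It remains to show that $\nu$ is independent of $\varphi$. Let $H+sV$, $0\le s\le1$, satisfy Eq.~\eqref{gap} uniformly, and let $A$ be a strip operator. Define the Hermitian operator $Z=\int\hat u(t)\dot V(t)dt$ with the dynamics at parameter $s$. We claim that $\langle A\rangle_1\approx\langle A\rangle_0$ if $[Z,A]\approx0$ for all $s$. In the following estimates $O(\cdot)$ includes a fixed power of $M$. For a step $\epsilon$,
\begin{equation}
e^{-i\epsilon Z}(K+\epsilon V)e^{i\epsilon Z}=K+\epsilon V_g+O(\epsilon^2),\qquad V_g=V+i[K,Z].
\end{equation}
The matrix elements of $V_g$ are $g(E_m-E_n)V_{mn}$. A ground state $\psi$ of this operator obeys $K\psi=O(\epsilon)$, so its component above energy $\Delta/2$ is $O(\epsilon)$. The operator $V_g$ does not connect energies below $\Delta/2$ to energies above $\Delta$. Projecting the eigenvalue equation with $1-\Pi$ therefore gives $(1-\Pi)\psi=O(\epsilon^2)$. By Eq.~\eqref{gap} and $[Z,A]\approx0$, one step changes $\langle A\rangle$ by $O(\epsilon^2)$ plus a negligible error. Summing $1/\epsilon$ steps, with $\epsilon$ an arbitrary power of $1/M$, proves the claim.

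Up to a negligible error, $\nu(p)$ is the expectation of an operator supported in a square of side $10d$ around $p$ and determined by the terms there. To pass between two potentials, first change the potential outside the square of side $12d$ around $p$. By the claim, $\nu(p)$ does not change. Then move to a distant point $p'$ of the same midline and change the remaining part. Hence $\nu$ is independent of $\varphi$. The same argument applies to any on-site, charge-conserving deformation for which Eq.~\eqref{gap} holds at the intermediate stages. Finally, if $V$ is proportional to the total charge, then $Z=0$. The strips are therefore incompressible under a uniform change of $\mu$.

\section{Response of an interface}

Let $S_i$ be the part of the cylinder between midlines $i$ and $i+1$. For the two outer parts we place fictitious midlines in the vacuum, where all currents vanish. Divide the circumference into four equal arcs $k=0,\dots,3$, counted modulo 4. Let $Q_{ik}$ be the charge of $S_i$ in arc $k$, and let $J_{ik}$ be the current from arc $k-1$ into arc $k$ within $S_i$. Fix $v'>v$, put $\tau=L/4v'$, and define the antisymmetric form
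\begin{equation}
\Gamma(A,B)=\frac12\int_{-\tau}^{\tau}R_{AB}(t)\,dt=\langle AGB\rangle-\langle BGA\rangle,
\qquad G=g(K)\frac{\sin K\tau}{K}.
\end{equation}

We first take $A=Q_{ik}$ and $B=Q_{i,k+1}$. Up to strip operators, $\dot Q_{ik}=J_{ik}-J_{i,k+1}$. Currents through different cuts are at distance at least $L/4-O(1)$, so their mutual response is negligible for $|t|\le\tau$. To see this, use a velocity between $v$ and $v'$ and the rapid decay of $\hat f$. With $J=J_{i,k+1}$ it follows that
\begin{equation}
\partial_t^2R_{AB}(t)=-R_{\dot A\dot B}(t)\approx R_{JJ}(t),\qquad |t|\le\tau .
\end{equation}
The right-hand side is exactly odd in $t$. The even part of $R_{AB}$ thus has negligible second derivative and stays at its initial value, which is given by Eq.~\eqref{rect}. Hence
\begin{equation}
\Gamma(Q_{ik},Q_{i,k+1})\approx\pm\frac{i\tau}{4\pi}\,(\nu_{i+1}-\nu_i),
\label{anomaly}
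\end{equation}
with a sign that is independent of $i$ and $k$.

Next we show that different regions decouple:
\begin{equation}
R_{AB}(t)\approx0\quad\text{if $A$ and $B$ lie on opposite sides of a strip and $|t|$ is at most a power of $M$.}
\label{decouple}
\end{equation}
This does not follow from causality alone, since $\tau$ is much larger than the width of the sample. Let $A$ be on the left. Let $K_<$ be the sum of the terms of $K$ centered to the left of the midline, and let $D=\tilde K_<$. Locality and $\tilde K=K$ give
\begin{equation}
[D,\tilde B]\approx0,\qquad[K-D,\tilde A]\approx0,\qquad[\tilde A,\tilde B]\approx0 .
\end{equation}
The commutator $[K,K_<]$ is a strip operator with zero expectation, so $\Pi[K,D]\Pi\approx0$. It follows that $\Pi D(t)\Pi\approx\Pi D\Pi$. Since $D$ changes the energy by less than $\Delta/3$, we also have $[f(K),D]=[f(K),\Pi D\Pi]\approx0$.

Consider $C(t)=f(K)[\tilde A(t),\tilde B]f(K)$, whose expectation is $R_{AB}(t)$. Then
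\begin{equation}
\partial_tC\approx if(K)\big[[D(t),\tilde A(t)],\tilde B\big]f(K)
\approx if(K)\big[[D,\tilde A(t)],\tilde B\big]f(K)\approx i[D,C].
\end{equation}
In the second step, $D(t)$ is separated from each factor $f(K)$ by at most two filtered operators, so it may be replaced by $\Pi D(t)\Pi$. The third step uses the Jacobi identity and the commutators above. Conjugation by $e^{iDt}$ preserves the norm and $C(0)\approx0$, which proves Eq.~\eqref{decouple}. The parts of $Q_{ik}$ that lie in strips are strip operators. Hence Eq.~\eqref{decouple} applies to $Q_{ik}$ and $Q_{i'k'}$ whenever $i\ne i'$.

\section{Bound on the compressibility}

Let $Q_{w,k}$ be the part of $Q_w$ in arc $k$, and define
\begin{equation}
X=Q_{w,0}-Q_{w,2},\qquad Y=Q_{w,1}-Q_{w,3},\qquad
\Sigma=\frac1{2\pi}\sum_iw_i^2|\nu_{i+1}-\nu_i| .
\end{equation}
Up to strip operators, $X=\sum_iw_iX_i$ and $Y=\sum_iw_iY_i$, with $X_i=Q_{i0}-Q_{i2}$ and $Y_i=Q_{i1}-Q_{i3}$. We also introduce $Y'=\sum_is_iw_iY_i$, where $s_i=\pm1$ is the sign of $\nu_{i+1}-\nu_i$. Antisymmetry gives $\Gamma(X_i,Y_i)=\sum_k\Gamma(Q_{ik},Q_{i,k+1})$. Equations \eqref{anomaly} and \eqref{decouple} then yield
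\begin{equation}
|\Gamma(X,Y')|\approx2\tau\Sigma .
\label{gamma}
\end{equation}

Suppose first that $X$ and $Y$, compressed to the ground space, are multiples of the identity. Define the susceptibilities $\chi_X=2\langle XK^{-1}X\rangle$ and $\chi_Y=2\langle YK^{-1}Y\rangle$, with the inverse taken on excited states. The ground space does not contribute to $\Gamma(X,Y')=2i\,\mathrm{Im}\langle XGY'\rangle$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}
|\Gamma(X,Y')|^2\le2\chi_X\langle Y'NY'\rangle,\qquad N=g(K)\frac{\sin^2K\tau}{K}.
\label{CS}
\end{equation}
From Eq.~\eqref{R},
\begin{equation}
\langle ANB\rangle+\langle BNA\rangle=\frac i4\int_0^{2\tau}[R_{AB}(t)-R_{AB}(-t)]\,dt .
\end{equation}
Thus strip operators and cross terms between different regions drop out of $\langle Y'NY'\rangle$, and the signs $s_i$ are irrelevant. We obtain $\langle Y'NY'\rangle\approx\langle YNY\rangle\le\chi_Y/2$. Equations \eqref{gamma} and \eqref{CS} and the inequality of arithmetic and geometric means give
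\begin{equation}
\chi_X+\chi_Y\ge4\tau\Sigma-o(1)=L\Sigma/v'-o(1)=:a,
\label{chi}
\end{equation}
uniformly in $\varphi$.

Let $F(\mu)=-E_0(H-\mu Q_w)$. Fix $r>0$ and $\mu\in[\mu_1+r,\mu_2-r]$, and consider
\begin{equation}
\Phi(z)=-E_0(H-\mu Q_w-z_1X-z_2Y),\qquad z\in\mathbb R^2,\quad|z|\le r .
\end{equation}
All these Hamiltonians are of the form $H[\varphi]$ with $|\varphi_{\bm j}|\le\eta$. At an interior point $z$, let $\bar\Phi_\rho$ be the mean of $\Phi$ over the circle of radius $\rho$ around $z$. For $A=X\cos\theta+Y\sin\theta$, the trial state $(1+\rho K^{-1}A)\Omega$, with $\Omega$ a ground state, gives
\begin{equation}
\liminf_{\rho\to0}\,4\,[\bar\Phi_\rho-\Phi(z)]/\rho^2\ge\chi_X+\chi_Y\ge a .
\end{equation}
If $X$ or $Y$ is not a multiple of the identity on the ground space, first-order degenerate perturbation theory makes $\bar\Phi_\rho-\Phi(z)$ at least a positive multiple of $\rho$. The lower bound $a$ then holds as well, so level crossings cause no difficulty.

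For $a'<a$, subtract from $\Phi-a'|z|^2/4$ the harmonic function with the same values on $|z|=r$. The difference cannot have an interior maximum, because its means over small circles exceed its central values. Letting $a'\to a$, we conclude that the mean of $\Phi$ over $|z|=r$ is at least $\Phi(0)+ar^2/4$.

We now remove the terms of $H$ that cross the four cuts. This changes all ground-state energies by $O(M)$ and decouples the arcs. At $z=r(\cos\theta,\sin\theta)$, arc $k$ has chemical potential $\mu+r\cos(\theta-k\pi/2)$. Its energy, averaged over $\theta$, is the same as for the potential $\mu+r\cos\theta$. Restoring the cut terms gives
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}F(\mu+r\cos\theta)-F(\mu)\ge\frac{r^2}{4}\Big[\frac{L\Sigma}{v'}-o(1)\Big]-O(M).
\label{mean}
\end{equation}

Since $F$ is convex, the left-hand side equals $\int k_r(\mu'-\mu)\,dF'(\mu')$, where
\begin{equation}
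k_r(s)=\int_0^{2\pi}\frac{d\theta}{2\pi}\max\{r\cos\theta-|s|,0\}.
\end{equation}
This kernel is nonnegative, vanishes for $|s|\ge r$, and has integral $r^2/4$. Integrating Eq.~\eqref{mean} over $\mu\in[\mu_1+r,\mu_2-r]$ yields
\begin{equation}
F'(\mu_2^-)-F'(\mu_1^+)\ge(\mu_2-\mu_1-2r)\big[L\Sigma/v'-o(1)-O(M/r^2)\big].
\end{equation}
Every ground-state value $\langle Q_w\rangle_\mu$ lies between the one-sided derivatives of $F$ at $\mu$. Choose $r=\epsilon(\mu_2-\mu_1)$, so that $M/r^2=o(L)$. Taking $M\to\infty$, and then $\epsilon\to0$ and $v'\to v$, proves Eq.~\eqref{main}.

At finite temperature, the convex function $\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta(H-\mu Q_w)}$ differs from $F$ by $O(ML/\beta)$. Under the stated condition on $\beta$ this is $o(Lr^2)$, so the same conclusion follows from Eq.~\eqref{mean}.

\section{Local gap at weak coupling}

Let $\mathsf h$ be a periodic, finite-range one-particle Hamiltonian with no spectrum in $(-2\Delta,2\Delta)$, and let $H_0$ be its second quantization. Suppose that, in a strip of width $30d$, $H[\varphi]$ equals $H_0$ plus even on-site terms of norm at most $\eta_0$. We show that for small $\eta_0$, Eq.~\eqref{gap} holds in the central strip of width $20d$, whatever the bounded finite-range terms outside. Related ground-state results for spin systems are proved in Refs.~[S3, S4]. Here we need fermions and the whole low-energy subspace.

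Close the cylinder into a torus, and let $H_1$ be $H_0$ on this torus plus the small on-site terms. We use two published results.

(i) A free-fermion Hamiltonian with exponentially decaying hopping and one-particle gap $(-2\Delta,2\Delta)$ keeps a unique ground state, with gap at least $\Delta$, under sufficiently weak even short-range perturbations. This is uniform in the volume and does not require translation invariance [S5, S6].

(ii) Along such a gapped path, the ground states are related by an even unitary $\mathcal U$, the spectral flow. It is generated by terms of size $O(\eta_0)$ that decay faster than any power, and conjugation by it preserves such decay \cite{NSY}, [S7].

Following the doubling construction in Ref.~[S6], add a decoupled layer $c'$ with one-particle Hamiltonian $-\mathsf h$. Its gap exceeds $\Delta$, so $\Pi$ is simply multiplied by its ground-state projector. With $\mathsf P$ the Fermi projector of $\mathsf h$, set
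\begin{equation}
a_+=(1-\mathsf P)c+\mathsf Pc',\qquad a_-^\dag=\mathsf Pc+(1-\mathsf P)c'.
\end{equation}
These are canonical fermions, which we label by a single index $\alpha$. The doubled free Hamiltonian is $\sum e_{\alpha\beta}a_\alpha^\dag a_\beta$ plus a constant, where $e=|\mathsf h|\oplus|\mathsf h|^T\ge2\Delta$ has an exponentially decaying kernel. The rotation from $(c,c')$ to $(a_+,a_-^\dag)$ is generated by a quadratic Hamiltonian with kernel proportional to $\mathsf P$, so it also preserves rapid decay. The operators $b_\alpha=\mathcal Ua_\alpha\mathcal U^\dag$ annihilate the ground state of the doubled $H_1$. An operator is quasi-local in the $b$'s exactly when it is quasi-local in the original fermions.

For the actual doubled Hamiltonian $K$,
\begin{equation}
[K,b_\alpha]=-\sum_\beta e_{\alpha\beta}b_\beta+W_\alpha+S_\alpha,\qquad S_\alpha=[H[\varphi]-H_1,b_\alpha].
\label{eom}
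\end{equation}
The norm $\|S_\alpha\|$ is bounded and decays faster than any power of the depth of $\alpha$ in the strip. The odd operator $W_\alpha$ is quasi-local around $\alpha$ with size $O(\eta_0)$, because $b_\alpha-a_\alpha$ and the perturbation are of that size. It annihilates the $b$-vacuum, which is an eigenvector of the doubled $H_1$.

Put $x_\alpha=\|b_\alpha\Pi\|$. If $p$ is the vacuum projector of a set of $b$-modes, then $1-p\le\sum b_\beta^\dag b_\beta$, and so
\begin{equation}
\|(1-p)\Pi\|\le\sum_{\beta\text{ in the set}}x_\beta .
\label{vac}
\end{equation}
Let $W_\alpha^{(n)}$ be the vacuum expectation of $W_\alpha$ over all modes outside the ball of radius $n$ around $\alpha$, with $W_\alpha^{(-1)}=0$. This partial expectation is a contraction and fixes operators in the ball. Hence $W_\alpha^{(n)}-W_\alpha^{(n-1)}$ has norm $O(\eta_0)$ and decays faster than any power of $n$. It is supported in the ball and annihilates the vacuum, so it vanishes on the range of the vacuum projector of the ball. Equation \eqref{vac} then gives $\|W_\alpha\Pi\|\le\eta_0\sum_\beta k_0(\alpha-\beta)x_\beta$, with a rapidly decaying kernel $k_0$.

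Differentiating $\sum_\beta(e^{-se})_{\alpha\beta}e^{-sK}b_\beta e^{sK}\Pi$ with respect to $s$ and using Eq.~\eqref{eom}, we find
\begin{equation}
b_\alpha\Pi=\int_0^\infty ds\sum_\beta(e^{-se})_{\alpha\beta}\,e^{-sK}(W_\beta+S_\beta)e^{sK}\Pi .
\end{equation}
Here $\|e^{-sK}\|\le1$ and $\|e^{sK}\Pi\|\le e^{s\Delta}$. Conjugating $e$ with a weak exponential weight gives $|(e^{-se})_{\alpha\beta}|\le e^{-3s\Delta/2-\zeta|\alpha-\beta|}$ for some $\zeta>0$. The integral therefore converges, and
\begin{equation}
x\le k*x+\xi .
\end{equation}
The kernel $k\ge0$ has finite moments of all orders and $\|k\|_1=O(\eta_0)$, while $\xi$ is bounded and decays faster than any power of the depth. For $\|k\|_1<1/2$, iteration gives $x\le\sum_{l\ge0}k^{*l}*\xi$. The $n$th moment of $k^{*l}$ is $O(l^n2^{-l})$, so the summed kernel also has finite moments of all orders. Thus $x_\alpha\approx0$ at depth at least $d$.

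An operator $A$ in the central strip equals, up to a negligible error, an operator $A'$ built from the $b$-modes at depth at least $d$. Their vacuum projector $p$ obeys $p\Pi\approx\Pi$ by Eq.~\eqref{vac}, and $pA'p$ is a multiple of $p$. This proves Eq.~\eqref{gap}, and it shows that $\langle A\rangle$ agrees with the ground-state expectation for $H_1$.

The proof allows the small terms to vary from site to site. By the deformation argument of the first section, they can therefore be switched off without changing $\nu$. Consequently $\nu$ equals its value for $\mathsf h$.

\section{Chern number of the Hofstadter bulk}

The phase diagram is known numerically \cite{IZH,Kum}, and we derive the part we need to keep the proof self-contained. For spin up, constant $\lambda$, and momentum $k=k_y$, the six columns of the unit cell have energies
\begin{equation}
(A,-B,B,-A,C,-C),\qquad A=\lambda-2\cos k,\quad B=\lambda-2\cos(k-\tfrac{2\pi}3),\quad C=\lambda-2\cos(k+\tfrac{2\pi}3).
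\end{equation}
They are coupled in a ring by hoppings $-1$, with total Bloch phase $k_x$. Expanding the determinant in matchings of this ring gives
\begin{align}
-\det\mathsf h&=A^2B^2C^2+A^2(B^2+C^2)+2ABC(B+C)+(A+B+C)^2+2+2\cos k_x\nonumber\\
&=(ABC+A+B+C)^2+A^2(B-C)^2+4\cos^2(k_x/2)\nonumber\\
&=(\lambda^3-2\cos3k)^2+12\sin^2k\,(\lambda-2\cos k)^2+4\cos^2(k_x/2).
\label{det}
\end{align}
In the last step we used $A+B+C=3\lambda$ and $ABC=\lambda^3-3\lambda-2\cos3k$. For $\lambda>0$ this vanishes only at $(\lambda,k,k_x)=(2^{1/3},0,\pi)$. If $\sin k\ne0$, a zero would require $\lambda=2\cos k$ and hence $\lambda^3-2\cos3k=3\lambda=0$.

The reflection $x\to3-x$, combined with the sign $(-1)^x$ and complex conjugation, maps the Bloch matrix to its negative. Its eigenvalues are therefore $\pm E_1,\pm E_2,\pm E_3$, and Eq.~\eqref{det} equals $(E_1E_2E_3)^2$. The zero of Eq.~\eqref{det} has a nondegenerate Hessian in $(\lambda,k,k_x)$. Exactly two bands thus touch, conically in all three parameters, and the Chern number of the lower three bands changes by one.

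For $\lambda\to\infty$ the Fermi projector tends to the projector onto the odd columns, whose Chern number is zero. Hence $|C_\uparrow|=1$ for $0<\lambda<2^{1/3}$, and $C_\uparrow=0$ above. Complex conjugation gives $C_\downarrow=-C_\uparrow$. For the charge $q=a_\uparrow n_\uparrow+a_\downarrow n_\downarrow$, the two strips of the main text therefore have
\begin{equation}
|\nu_1|=|a_\uparrow^2-a_\downarrow^2|,\qquad\nu_2=0,
\label{nus}
\end{equation}
up to negligible errors.

\section{Velocities and saturation}

Let $B$ be a local, even, Hermitian operator. For a bond $b$, let $C_b(t)$ be the supremum of $\|[A(t),B]\|$ over even operators $A$ on $b$ with $\|A\|\le1$. The terms of Eq.~\eqref{model} inside $b$ preserve this set of operators. Of the other terms, only the six adjacent hopping terms fail to commute with $A$, and each has norm 2. The standard Lieb-Robinson estimate is therefore
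\begin{equation}
C_b(t)\le C_b(0)+4\sum_{b'\sim b}\int_0^{t}C_{b'}(t')\,dt',\qquad t\ge0 .
\end{equation}
Weight each bond by $e^{2s}$, where $s$ is the $y$-distance of its midpoint from $B$. The growth rate is at most $4(4\cosh1+2\cosh2)<56$, so $v=28$ is admissible for all on-site terms.

Alternatively, let $C_{\bm j}(t)=\max_\sigma\|[c_{\bm j\sigma}(t),B]\|$. In the equation of motion of $[c_{\bm j\sigma}(t),B]$, left multiplication by the Hermitian on-site energy, including $U_{\bm j}n_{\bm j\bar\sigma}(t)$, preserves the norm. The remaining terms are bounded by $\sum_{\bm j'\sim\bm j}C_{\bm j'}+2|U_{\bm j}|C_{\bm j}$. With the same weight, the rate is at most $2+2\cosh2+2\max|U_{\bm j}|<10+2\max|U_{\bm j}|$. This proves Eq.~\eqref{velocity}.

For saturation, consider the Qi-Wu-Zhang model \cite{QWZ}
\begin{equation}
\mathsf h=\sin k_x\,\sigma_x+\sin k_y\,\sigma_y+(1-\cos k_x-\cos k_y)\,\sigma_z .
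\end{equation}
It has $E^2=1+2(1-\cos k_x)(1-\cos k_y)\ge1$ and Chern number of modulus 1. One central strip has a local gap by the weak-coupling result above. The $y$-hopping matrix $-(\sigma_z+i\sigma_y)/2$ is nilpotent with norm 1, so the $y$-hopping is a direct sum of dimers of unit amplitude. After conjugation with $e^{\zeta s}$, the anti-Hermitian part of $\mathsf h-\varphi$ has norm at most $\sinh\zeta$. Letting $\zeta\to0$ shows that $v=1$ for every $\varphi$.

On the cylinder, $\sin k_y\,\sigma_y$ anticommutes with the rest of $\mathsf h$. Thus $E^2=\sin^2k_y+\ell^2$, where $\ell$ runs over the singular values of $(1-\cos k_y)-\mathsf S$, and $\mathsf S$ is the shift on $M$ sites. All of them are at least $|\cos k_y|$, except for one exponentially small value when $|k_y|<\pi/2$. The only states with $|E|<1$ therefore form the two branches $E=\pm\sin k_y$, up to exponentially small corrections. For $w=1$ and the interval $[-\mu,\mu]$, the left-hand side of Eq.~\eqref{main} tends to $\arcsin(\mu)/(\pi\mu)$. The right-hand side tends to $1/\pi$.

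\section{Charge and spin channels}

To obtain Eq.~\eqref{helical}, absorb the first setting of $(\mu,h)$ into $H$. Then apply Eq.~\eqref{main} on the interval $[0,s]$ with $a_{\uparrow,\downarrow}=(\delta\mu\pm\delta h)/s$. By Eq.~\eqref{nus}, the jump of $\nu$ is $4|\delta\mu\,\delta h|/s^2$. Equation \eqref{spin} is the case $\delta h=\pm\delta\mu$.

For the Hubbard model the upper limit on $L$ can be dropped, provided $s$ is at least a power of $1/M$. Cut the cylinder into segments whose length is a sufficiently large power of $M$, and close each into a ring. This costs $O(M)$ per ring, each ring satisfies the hypotheses, and Eq.~\eqref{mean} adds over the rings.

Under the boundedness assumption of the main text, rescale $(\mu,h)$ by $s$ and $-E_0$ by $Ls^2$, and subtract an affine function. The resulting convex functions converge along a subsequence to a convex function $P(\mu,h)$. Their gradients converge wherever $P$ is differentiable. Equation \eqref{helical} then says that both functions
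\begin{equation}
P(\mu,h)\pm\frac{\mu h}{\pi v}
\end{equation}
have monotone gradients, so both are convex. Positivity of their Hessians gives $\kappa_c\kappa_s\ge(|\partial_\mu\partial_hP|+1/\pi v)^2$ almost everywhere, which implies Eq.~\eqref{product}.

Suppose that $P$ were affine in $\mu$ on a segment at fixed $h$. A convex function that is affine on a segment has the same subdifferential at all interior points of the segment. This would apply both to $P$ and to $P+\mu h/\pi v$. Their compact subdifferentials differ by the shift $(h,\mu)/\pi v$, which varies along the segment. This contradiction excludes a plateau.

Finally, let $U_{\bm j}\le0$ and $V_{\bm j\uparrow}=V_{\bm j\downarrow}$, and write $F(\mu_\uparrow,\mu_\downarrow)$ for minus the ground-state energy. We use reflection positivity in spin space [S8]. In the Trotter formula, the attraction can be decoupled with a real Hubbard-Stratonovich field. At equal chemical potentials, the traces over the two spins are then complex conjugates. The Cauchy-Schwarz inequality and the limit $\beta\to\infty$ give
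\begin{equation}
2F(\mu_\uparrow,\mu_\downarrow)\le F(\mu_\uparrow,\mu_\uparrow)+F(\mu_\downarrow,\mu_\downarrow).
\end{equation}
Set $\mu_\downarrow=\mu$ and $\mu_\uparrow=\mu+r\cos\theta$, and average over $\theta$. Equation \eqref{mean} for $q=n_\uparrow$ then implies the same inequality for $F(\mu,\mu)$ with twice the right-hand side. The integration that follows Eq.~\eqref{mean} gives $\delta n/\delta\mu\ge1/(\pi v)-o(1)$.

\bigskip
{\small
[S1] J. E. Avron, R. Seiler, and B. Simon, Commun. Math. Phys. \textbf{159}, 399 (1994).

[S2] A. Kitaev, Ann. Phys. \textbf{321}, 2 (2006).

[S3] J. Henheik, S. Teufel, and T. Wessel, Lett. Math. Phys. \textbf{112}, 9 (2022).

[S4] S. Bachmann, W. De Roeck, B. Donvil, and M. Fraas, Quantum \textbf{6}, 793 (2022).

[S5] W. De Roeck and M. Salmhofer, Commun. Math. Phys. \textbf{365}, 773 (2019).

[S6] M. B. Hastings, J. Math. Phys. \textbf{60}, 042201 (2019).

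[S7] S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. \textbf{309}, 835 (2012).

[S8] E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
}

\end{document}
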